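\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,float,algorithm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\fil}{fill}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ssum}{sum}

\title{Single-Shot Thresholds under Superlinear Confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum LDPC code has confinement if the weight of every small error is bounded by a function $f$ of the weight of its syndrome. Quintavalle, Vasmer, Roffe, and Campbell proved that a linear $f$ gives a single-shot threshold against local stochastic noise, and conjectured that linearity is unnecessary. Campbell had conjectured the same for the stronger property of polynomial soundness. We show that the answer to both conjectures depends on the model. If the noise is local in space and time, and the decoder may be any fixed function of the current syndrome, then a threshold exists for every polynomial $f$, and indeed for every $f$ bounded by a tower of exponentials of fixed height. If the noise may be correlated arbitrarily across rounds, or if the decoder must accept every valid syndrome, then both conjectures are false, and no superlinear confinement function suffices. Sparse metachecks restore the threshold in all of these models. As an application, three-dimensional homological products of LDPC codes of polynomial distance have a single-shot threshold for phase flips.
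\end{abstract}

\section{Introduction}
This paper is about single-shot error correction in quantum LDPC codes. A stabilizer code on $n$ qubits is given by $m$ commuting nonidentity Pauli operators called \emph{checks}. Their products are the \emph{stabilizers}. The code is \emph{$\Delta$-LDPC} if each check acts on at most $\Delta$ qubits and at most $\Delta$ checks act on each qubit. An \emph{error} is a Pauli operator up to phase, and we write products of errors additively. The \emph{weight} $|e|$ is the number of qubits on which $e$ acts. The \emph{syndrome} $\sigma(e)\in\F^m$ lists the checks that $e$ violates, i.e., anticommutes with. The \emph{distance} $d$ is the least weight of an error that has zero syndrome and is not a stabilizer. We study the following task.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Single-Shot Memory for $T$ Rounds.}

\textbf{Noise:} Data errors $e_1,\dots,e_T$ and measurement errors $\mu_1,\dots,\mu_T\in\F^m$.

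\textbf{Decoder:} Two maps $D,D^*$ from $\F^m$ to errors. Starting from $r_0=0$, round $\tau$ performs
\[
y_\tau=\sigma(r_{\tau-1}+e_\tau)+\mu_\tau,\qquad r_\tau=r_{\tau-1}+e_\tau+D(y_\tau).
\]
\textbf{Goal:} After a last, noiseless round, the net error $r_T+D^*(\sigma(r_T))$ is a stabilizer.
\end{minipage}}
\end{center}

A random set $F$ is \emph{$p$-local} if $\Pr[A\subseteq F]\le p^{|A|}$ for every set $A$. Let $F_\tau:=\supp e_\tau\cup\supp\mu_\tau$ be the set of faults of round $\tau$. The term ``local stochastic noise of rate $p$'' has two meanings in the literature. The noise is \emph{space-time local} if $F:=\bigcup_\tau F_\tau\times\{\tau\}$ is $p$-local \cite{Got14,Yua26}. This includes independent faults. It is \emph{round-wise local} if each $F_\tau$ is $p$-local, with no restriction on correlations between rounds \cite{Bom16}. A family of codes and decoders has a (sustainable) \emph{threshold} \cite{BNB16} if there is a rate $p>0$ at which, for every $T$, the worst-case failure probability tends to zero along the family.

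\paragraph{Motivation.}
An LDPC code of polynomial distance has a threshold against space-time local noise if the decoder may consult a long history of syndromes \cite{Got14}. Bomb\'in \cite{Bom15} discovered that some codes need only the current syndrome, and he later showed that his schemes tolerate round-wise local noise \cite{Bom16}. Two structural properties have been proposed to explain which codes behave in this way. Let $|e|_\red$ be the least weight of an error with syndrome $\sigma(e)$, and consider the inequality
\[
|e|_\red\le f(|\sigma(e)|).
\]
A code has \emph{$(t,f)$-confinement} \cite{QVRC21} if this holds whenever $|e|_\red\le t$. It is \emph{$(t,f)$-sound} \cite{Cam19} if this holds whenever $|\sigma(e)|\le t$. A $(t,f)$-sound $\Delta$-LDPC code has $(t/\Delta,f)$-confinement. We call either property \emph{good} for a family if $f$ is independent of $n$ and $t,d=n^{\Omega(1)}$. For soundness, Campbell also requires $f$ to be a polynomial. Each property gives single-shot correction of a limited number of adversarial faults.

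\paragraph{Linear confinement.}
Fawzi, Grospellier, and Leverrier \cite{FGL18} proved a single-shot threshold for quantum expander codes. Quintavalle, Vasmer, Roffe, and Campbell \cite[Theorem 2]{QVRC21} proved one for every LDPC family with good linear confinement. Their argument bounds the faults of each round separately, so it applies to round-wise local noise. Recent work derives an efficient decoder \cite{MGA26} and a state preparation threshold \cite{ZYHL26} from linear confinement.

\paragraph{Superlinear confinement.}
Many natural codes are only polynomially confined. In the three- and four-dimensional toric codes, an error is a surface and its syndrome is the boundary. Campbell \cite{Cam19} conjectured that LDPC codes with good soundness are single-shot against stochastic noise. Quintavalle et al.\ \cite{QVRC21} conjectured that good confinement already gives a threshold. Thresholds beyond the linear case are known for structured codes, through Bomb\'in's analysis of connected syndromes \cite{Bom15} and Yuan's recursive construction \cite{Yua26}. To our knowledge, both general conjectures have remained open. The difficulty is that superlinear confinement limits the size of an error with a given syndrome, but gives no exponential bound on the number of small syndromes that the noise could imitate.

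\subsection{Results}
Throughout, $f$ and $g$ are \emph{growth functions}: $f(0)=0$, and $f(b)/b$ is nondecreasing and at least $1$ on the positive integers. Such functions are superadditive. Any other confinement function $f$ can be replaced by $b\mapsto b\max\{1,f(b)\}$. We call $f$ \emph{elementary} if it is bounded by a fixed iterate of $b\mapsto2^b$. All our codes encode at least one qubit, and $\Delta,d\ge2$.

\begin{theorem}[Threshold]\label{thm:yes}
For every $\Delta$ and every elementary $f$ there are $p_0>0$ and $w_0$ with the following property. Every $\Delta$-LDPC code with distance $d$, $(t,f)$-confinement, and $w:=\min\{t,d\}\ge w_0$ has a single-shot decoder whose failure probability over $T$ rounds of space-time local noise of rate $p_0$ is at most
\[
2(n+m)T\cdot2^{-\beta},\qquad\text{where }\beta=w/2^{O(\log^*w)}.
\]
\end{theorem}

For space-time local noise, this proves Campbell's conjecture for LDPC codes, and the conjecture of Quintavalle et al.\ for every elementary $f$. The map $D$ is deterministic and is the same in every round. It does, however, pass information from one round to the next: it deliberately leaves a removable Pauli pattern on the data and reads that pattern from the next syndrome. We make no claim that $D$ is efficient or that the residual error is local stochastic.

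Our second result shows that neither the noise model nor the freedom given to the decoder can be changed. Following \cite{Yua26}, call a decoder \emph{valid} if $\sigma(D(s))=s$ for every $s\in\im\sigma$. Campbell's minimum-weight decoder is valid, as is every decoder that corrects a syndrome unchanged when it passes all consistency checks.

\begin{theorem}[Counterexample]\label{thm:no}
Let $g(b)/b\to\infty$. Every infinite family of $\Delta$-LDPC codes with $(t,f)$-confinement can be transformed into a family of $(\Delta+9)$-LDPC codes with length $O(n\log n)$, the same distance, and $(t,f+g)$-confinement. If the original codes are $(t,f)$-sound, then the new codes are $(t,f+g)$-sound. For every $p>0$ there is a constant $T$ such that all sufficiently large new codes satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item Under some round-wise local noise of rate $p$, every decoder fails after $T$ rounds with probability at least $1/2$. This holds even if the decoder remembers all earlier syndromes.
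\item Every valid decoder fails with probability at least $1/(2T)$ after a single round of some $p$-local noise.
\end{enumerate}
\end{theorem}

Quantum expander codes have good linear confinement \cite[Corollary 9]{LTZ15}. Starting from them, we get counterexamples with confinement function $O(g)$ for any superlinear $g$. Thus the linearity assumption of \cite{QVRC21} is sharp for round-wise local noise. Starting from the cubically sound codes of \cite[Theorem 4]{Cam19}, we get counterexamples with good soundness. A different separation between independent and correlated readout faults, for specially designed measurement circuits, appears in \cite{Ord26}. The table summarizes the status of the two conjectures.

\begin{center}
\begin{tabular}{lcc}
\toprule
 & Space-time local noise & Round-wise local noise\\
\midrule
Arbitrary decoder & true (elementary $f$) & false\\
Valid decoder & false & false\\
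\bottomrule
\end{tabular}
\end{center}

All four entries become true if the consistency of a syndrome can be tested locally.

\begin{theorem}[Sparse Metachecks]\label{thm:meta}
Consider a $\Delta$-LDPC code of distance $d$. Let $M$ be a binary matrix with at most $\Delta$ ones in each row and column such that $M\sigma=0$. Suppose that every $s\in\ker M$ with $|s|\le t$ is the syndrome of an error of weight at most $f(|s|)$. Then there is a valid single-shot decoder that fails over $T$ rounds of round-wise local noise of rate $p_0(\Delta)>0$ with probability at most $2(n+m)T\cdot2^{-\beta}$, for every positive integer $\beta\le t$ with $4f(\beta)<d$.
\end{theorem}

The proof, in Appendix~\ref{sec:meta}, adapts Bomb\'in's argument \cite{Bom15}. Yuan \cite{Yua26} suggested that such an extension should be possible.

\subsection{Applications}
Theorems~\ref{thm:yes} and~\ref{thm:meta} also hold for one error type in a CSS code, with the same proofs. One keeps only the checks that detect this type, ignores qubits on which none of them acts, and uses the corresponding distance.

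\paragraph{Product codes.}
Regard binary matrices $H_1,\dots,H_r$ as two-term cochain complexes, and let $C^0\to\dots\to C^r$ be their tensor product \cite{ZP19}. Placing qubits in degree $q$ gives a CSS code. Its phase flips have syndromes in $C^{q+1}$, and the trivial ones are the coboundaries. The three-dimensional product codes of \cite{QVRC21} have $r=3$ and $q=1$. Their threshold was predicted there and supported by simulations.

\begin{corollary}\label{cor:prod}
Fix $1\le q\le r-2$. Suppose that the $H_i$ have bounded row and column weights and that every nonzero vector in each $\ker H_i$ has weight $n^{\Omega(1)}$. Then the product codes have a valid single-shot decoder with a threshold against round-wise local phase-flip and measurement noise.
\end{corollary}

\subsection{Techniques}
\paragraph{Skeletons.}
A confined error cannot have long thin parts, because a segment of such a part would be a large error with a small syndrome. Hence its violated checks can be joined by a connected set that is much smaller than the error, provided there are few of them. We count these sets instead of the errors.

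\paragraph{A decoder with little memory.}
We first allow memory. Level $j$ of a hierarchy decodes windows of its input, repairs the seams between windows when this is cheap, and passes the rest to level $j+1$. Each level enlarges the error by at most a constant factor and shrinks the unexplained syndrome by roughly the window length. The skeletons therefore have total size linear in the number of faults, and a percolation bound applies. The state has only a small constant number of bits per check, so it can be written on the data qubits.

Windows with open boundaries and seams come from parallel window decoding \cite{SBB22,TZC22}. Hierarchical decoders for lattice codes go back to \cite{Har04,BH13}. The closest to ours is the streaming decoder of Selub, Bhardwaj, and Lake \cite{SBL26}, which uses a constant density of resources for the surface code. Our Tanner graphs may have exponential growth, and skeletons take the place of Euclidean geometry.

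\paragraph{The counterexample.}
We route each check through a sparse, almost square linear system. Expansion preserves confinement at small scales, and a few extra rows preserve it at the scale of the whole system. There are so few extra rows that a violation of the original check can be moved into a sparse random set of rows. Measurement errors on this set then hide a logical operator as it is built, as in Bomb\'in's argument for two-dimensional codes \cite[Appendix A]{Bom16}.

\subsection{AI Disclosure}
The results and the text of this paper were produced by an AI system. The proofs have not been refereed or formally verified.

\subsection{Preliminaries}
We identify binary vectors with their supports. The \emph{Tanner graph} joins each check to the qubits on which it acts. Two qubits are \emph{adjacent} if some check acts on both. The \emph{pieces} of an error are its restrictions to the connected components of its support. Distinct pieces have disjoint supports and disjoint syndromes.

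An error $e$ is \emph{reduced} if $|e|=|e|_\red$. Every restriction of a reduced error to a set of qubits is reduced, since a lighter replacement for the restriction would make the whole error lighter. We use the following standard percolation bound \cite{KP13,Got14}.

\begin{proposition}\label{prop:perc}
Let $F$ be a $p$-local subset of a fixed set of $N$ vertices in a graph of maximum degree at most $\Delta'$. Let $0<\eta<1$ and $p\le(4\mathrm e\Delta')^{-1/\eta}$. With probability at least $1-2N2^{-\beta}$, every finite connected set $W$ with $|W|\ge\beta$ satisfies $|W\cap F|\le\eta|W|$.
\end{proposition}
\begin{proof}
A violating set contains one of the $N$ vertices. At most $(\mathrm e\Delta')^s$ connected sets of size $s$ contain a given vertex, and each is violating with probability at most $2^sp^{\eta s}$. The total is at most $N\sum_{s\ge\beta}2^{-s}$.
\end{proof}

\section{Skeletons of Reduced Errors}
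The next lemma is the only place where the proof of Theorem~\ref{thm:yes} uses confinement. For $r>0$, let $\phi(r):=\min\{b\in\mathbb Z_{\ge0}:f(b)\ge r\}$. Then $1\le\phi(r)\le\lceil r\rceil$.

\begin{lemma}\label{lem:skel}
Consider a $\Delta$-LDPC code with $(t,f)$-confinement. Let $P\ne0$ be a reduced error with connected support, and let $R$ be a positive integer with $R^2\le4t$. Then the Tanner graph has a connected set that contains $\sigma(P)$ and has size at most
\[
15\Delta R\,|\sigma(P)|+\frac{20\Delta\,|P|}{\phi(R/2)}.
\]
\end{lemma}
We call this set a \emph{skeleton} of $P$.
\begin{proof}
Measure distances in the adjacency graph induced on $\supp P$. Let $Z$ be the set of qubits of $\supp P$ on which a check violated by $P$ acts. Since $P$ is reduced and nonzero, we have $1\le|Z|\le\Delta|\sigma(P)|$.

Let $v$ be at distance more than $R$ from $Z$, and let $B_r$ be the ball of radius $r$ around $v$. We claim that
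\begin{equation}\label{eq:ball}
|B_R|\ge\frac{R\,\phi(R/2)}{2\Delta}.
\end{equation}
The right side is at most $R^2/4\le t$, so we may assume that $|B_R|\le t$. Let $1\le r\le R$. The restriction of $P$ to $B_{r-1}$ is reduced and has weight between $r$ and $t$. By confinement, it violates at least $\phi(r)$ checks. None of these is violated by $P$, because $B_{r-1}$ misses $Z$. So each of them acts on a qubit of $\supp P\setminus B_{r-1}$, and this qubit lies in $B_r$. Hence $|B_r\setminus B_{r-1}|\ge\phi(r)/\Delta$. Summing over $R/2\le r\le R$ proves \eqref{eq:ball}.

Let $Y\subseteq\supp P$ be a maximal set with pairwise distances greater than $2R$. The balls of radius $R$ around its points are disjoint, and each either meets $Z$ or satisfies \eqref{eq:ball}. Thus
\[
|Y|\le\Delta|\sigma(P)|+\frac{2\Delta|P|}{R\,\phi(R/2)}.
\]
Every qubit of $\supp P$ is within distance $2R$ of $Y$. Therefore, joining points of $Y$ at distance at most $4R+1$ gives a connected graph. Replace each edge of a spanning tree of this graph by a Tanner path of length at most $8R+2$. Join each check of $\sigma(P)$ to $Y$ by a Tanner path of length at most $4R+1$. The union is connected and has at most $10R|Y|+5R|\sigma(P)|$ vertices.
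\end{proof}

\section{Threshold against Space-Time Local Noise}
We prove Theorem~\ref{thm:yes} by constructing a streaming decoder, bounding its memory, and then removing the memory. Define
\[
\lambda_0:=1,\qquad R_j:=\lceil\sqrt{\lambda_j}\,\rceil,\qquad L_j:=2^{R_j},\qquad\lambda_{j+1}:=L_j\lambda_j.
\]
Let $J$ be the least index with $\lambda_J\ge w$. For $j<J$ we have $R_j^2\le4\lambda_j\le4t$.

The sequence $R_j$ begins $1,2,3,8,128$, and $R_{j+1}/4\ge2^{R_j/4}$ for $j\ge3$. Hence $J=O(\log^*w)$. If $f$ is bounded by the $k$-th iterate of $b\mapsto2^b$, then $\phi(R_j/2)\ge R_{j-k}/4$ for $j\ge k+3$. Consequently,
\begin{equation}\label{eq:sum}
\Theta:=\sum_{j\ge0}15^j\left(\frac{R_j}{\lambda_j}+\frac1{\phi(R_j/2)}\right)<\infty.
\end{equation}

\paragraph{Algorithm Outline.}
Set $\mu_0=0$, and set $e_\tau=0$ and $\mu_\tau=0$ for $\tau>T$. In round $\tau$, level $0$ receives
\[
s^{(0)}_\tau:=\sigma(e_\tau)+\mu_\tau+\mu_{\tau-1}.
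\]
Section~\ref{sec:remove} explains how to obtain this vector from $y_\tau$. Each level $j<J$ keeps its inputs in a buffer. Its \emph{window} $k$ consists of the inputs with indices in $((k-1)L_j,kL_j]$. When a window is complete, the level runs Algorithm~\ref{alg} and empties its buffer. It retains one vector $\kappa_k\in\F^m$, the \emph{carry}, with $\kappa_0=0$. Level $J$ discards its inputs. Ties are broken by a fixed rule.

\begin{algorithm}[H]
\caption{Window $k$ of level $j$, with $a=(k-1)L_j$, $b=kL_j$, and inputs $s_{a+1},\dots,s_b$}\label{alg}
\begin{enumerate}[leftmargin=2em]
\item Find errors $\hat e_{a+1},\dots,\hat e_b$ and vectors $\hat\mu_{k,a},\dots,\hat\mu_{k,b}$ that satisfy $s_i=\sigma(\hat e_i)+\hat\mu_{k,i}+\hat\mu_{k,i-1}$ for $a<i\le b$ and minimize
\[
\sum_{i=a+1}^b\bigl(|\hat e_i|+\lambda_j|\sigma(\hat e_i)|\bigr)+\lambda_j\sum_{i=a}^b|\hat\mu_{k,i}|.
\]
\item Set $u_k\leftarrow\kappa_{k-1}+\hat\mu_{k,a}$ and $\kappa_k\leftarrow\hat\mu_{k,b}$.
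\item Find an error $x_k$ that minimizes $|x_k|+\lambda_{j+1}|u_k+\sigma(x_k)|$.
\item Issue the correction $x_k+\sum_{i=a+1}^b\hat e_i$. Pass $s'_k:=u_k+\sigma(x_k)$ to level $j+1$ as its $k$-th input.
\end{enumerate}
\end{algorithm}

Step~1 is always feasible, for example with all $\hat e_i=0$. On a zero window its only minimizer is zero. So a finitely supported input leads to finitely many nonzero corrections and outputs.

\subsection{Correctness}
A \emph{history} is a finitely supported sequence $h=(e_i,\mu_i)_{i\ge1}$ of errors and vectors in $\F^m$, with $\mu_0=0$. Define
\[
(\partial h)_i:=\sigma(e_i)+\mu_i+\mu_{i-1},\qquad\tot h:=\sum_ie_i,\qquad
\|h\|_j:=\sum_i\bigl(|e_i|+\lambda_j|\sigma(e_i)|+\lambda_j|\mu_i|\bigr).
\]
An \emph{event} of $h$ is a pair $(c,i)$ with $c\in(\partial h)_i$. There are at most $2\|h\|_j/\lambda_j$ events. We first analyze one level.

\begin{lemma}\label{lem:level}
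Run level $j$ on the input $\partial h$, breaking ties arbitrarily, and let $E:=\|h\|_j$.
\begin{enumerate}[label=(\roman*)]
\item There is a history $h'$ such that $\partial h'$ is the output, $\tot h'+\tot h$ is the sum of the corrections, and $\|h'\|_{j+1}\le15E$.
\item The errors $\hat e_i$ and $x_k$ have total weight at most $8E$ and total syndrome weight at most $10E/\lambda_j$. The carries have total weight at most $2E/\lambda_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The restriction of $h$ to a window is feasible in Step~1, and each $\mu_i$ occurs in at most two windows. Hence the optimal values in Step~1 sum to at most $2E$.

Put $z_i:=e_i+\hat e_i$ and $\nu_{k,i}:=\mu_i+\hat\mu_{k,i}$. Then $\sigma(z_i)=\nu_{k,i}+\nu_{k,i-1}$ for $i$ in window $k$. Let $i_k$ be an index in window $k$ that minimizes $|\nu_{k,i}|$, and let $i_0=0$. Define
\[
\mu'_0:=0,\qquad\mu'_k:=\nu_{k,i_k},\qquad\tilde e_k:=\sum_{i_{k-1}<i\le i_k}z_i.
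\]
A minimum is at most the average, so $\lambda_{j+1}|\mu'_k|$ is at most the sum of $\lambda_j|\nu_{k,i}|$ over window $k$. Therefore
\begin{equation}\label{eq:3E}
\sum_k\bigl(|\tilde e_k|+\lambda_{j+1}|\mu'_k|\bigr)\le E+2E=3E.
\end{equation}
For $k\ge2$ and $a=(k-1)L_j$, telescoping on both sides of $a$ gives
\[
\sigma(\tilde e_k)=\mu'_{k-1}+\nu_{k-1,a}+\nu_{k,a}+\mu'_k=\mu'_{k-1}+u_k+\mu'_k.
\]
The outer equality also holds for $k=1$, since $\nu_{1,0}=u_1$. Comparing $x_k$ with $\tilde e_k$ in Step~3 and using \eqref{eq:3E}, we obtain
\begin{equation}\label{eq:6E}
\sum_k\bigl(|x_k|+\lambda_{j+1}|s'_k|\bigr)\le\sum_k\bigl(|\tilde e_k|+\lambda_{j+1}|\mu'_{k-1}+\mu'_k|\bigr)\le6E.
\end{equation}

Let $h':=(\tilde e_k+x_k,\mu'_k)_{k\ge1}$. Then $\partial h'=s'$, and $\tot h'=\sum_iz_i+\sum_kx_k$ as required. Since $|\sigma(\tilde e_k+x_k)|\le|s'_k|+|\mu'_k|+|\mu'_{k-1}|$, we have
\[
\|h'\|_{j+1}\le\sum_k\bigl(|x_k|+\lambda_{j+1}|s'_k|\bigr)+\sum_k\bigl(|\tilde e_k|+3\lambda_{j+1}|\mu'_k|\bigr)\le6E+9E.
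\]
For (ii), the bound on Step~1 gives $\sum_i|\hat e_i|\le2E$. It also bounds each of $\sum_i|\sigma(\hat e_i)|$, $\sum_k|\kappa_k|$, and $\sum_k|u_k|$ by $2E/\lambda_j$. Combine these with \eqref{eq:6E} and $|\sigma(x_k)|\le|u_k|+|s'_k|$.
\end{proof}

Next we localize this analysis. Let $\mathcal T$ be the Tanner graph together with a path through all checks. Since $d\ge2$, some check acts on each qubit. Hence $\mathcal T$ is connected and $n\le\Delta m$. Let $\mathcal B$ be the graph on the dyadic intervals $((i-1)2^r,i2^r]$, for $i\ge1$ and $r\ge0$, in which an interval is adjacent to its parent, its children, and the neighboring intervals of the same length. Let $\Gamma$ be the Cartesian product of $\mathcal T$ and $\mathcal B$. Its maximum degree is at most $\Delta+7$.

Write $I^j_i:=((i-1)\lambda_j,i\lambda_j]$. We identify a fault $(v,\tau)\in F$ with the vertex $(v,I^0_\tau)$, and an event $(c,i)$ at level $j$ with the vertex $(c,I^j_i)$. The \emph{layer} of an interval $I$ is the connected set $\mathcal T\times\{I\}$. Put $\alpha:=(\Delta+1)(1+160\Delta\Theta)$.

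\begin{lemma}[Clusters]\label{lem:cluster}
For each $0\le j\le J$, there is a partition $\mathcal P_j$ of $F$ into clusters $C$, each with a history $h_C$ and a connected set $W_C$ in $\Gamma$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\sum_C\partial h_C$ is the input of level $j$;
\item $\sum_C\tot h_C$ is the sum of all data errors and all corrections issued by levels below $j$;
\item $\|h_C\|_j\le(\Delta+1)15^j|C|$;
\item $W_C$ contains $C$ and the events of $h_C$, and $|W_C|\le\alpha|C|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=0$, make each fault a cluster whose history consists of this fault alone. Let $W_C$ consist of the fault and its events. Then (a)--(d) hold, with $|W_C|\le\Delta+1$. We now construct $\mathcal P_{j+1}$ from $\mathcal P_j$.

\emph{Grouping.} A \emph{site} is a pair $(c,k)$ of a check and a window of level $j$. We identify it with the vertex $(c,I^{j+1}_k)$. There are three kinds of \emph{objects}.
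\begin{itemize}
\item A cluster $C\in\mathcal P_j$ touches $(c,k)$ if $h_C$ has an event $(c,i)$ with $i$ in window $k$.
\item A piece $P$ of $x_k$, or of $\hat e_i$ with $i$ in window $k$, touches $(c,k)$ for each $c\in\sigma(P)$.
\item A bit $c\in\kappa_k$ of a carry touches $(c,k)$ and $(c,k+1)$.
\end{itemize}
A \emph{group} is a connected component of the incidence graph of objects and sites.

For a group $G$, let $h^G$ be the sum of the histories of its clusters. Define the \emph{$G$-part} of the run as follows. From each $\hat e_i$ and $x_k$, keep the pieces that belong to $G$. Restrict the vectors $s_i,\hat\mu_{k,i},u_k,s'_k$ of window $k$ to $\{c:(c,k)\in G\}$.

An object touches only sites of its own group. Hence the restricted input is $\partial h^G$, and the syndromes of the kept errors are the restrictions of the original syndromes. Also, $\kappa_k$ has the same restriction in windows $k$ and $k+1$. So the $G$-part satisfies all equations of Algorithm~\ref{alg} for the input $\partial h^G$.

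The $G$-part is also optimal in Steps~1 and~3. Indeed, the objective value of the actual solution is the sum of the values of its parts. Replacing one part by a better solution would preserve feasibility and, by the triangle inequality, lower the total. Thus Lemma~\ref{lem:level} applies to each $G$-part. In particular, the part of a group without clusters is zero.

For every other group $G$, let $C'$ be the union of its clusters, and let $h_{C'}$ be the history that Lemma~\ref{lem:level} gives for $h^G$. The sets $C'$ form $\mathcal P_{j+1}$. Summing over groups proves (a) and (b). Property (c) follows from
\[
\|h^G\|_j\le\sum_{C\in G}\|h_C\|_j\le B:=(\Delta+1)15^j|C'|.
\]

\emph{The set $W_{C'}$.} Represent each object of $G$ by a connected set that contains the sites it touches. For a cluster $C$, take $W_C$ and join each event to its site by a path with $R_j$ edges, which is possible because $L_j=2^{R_j}$. For a piece, take its skeleton with $R=R_j$ in the layer of its window. For a carry bit, take its two sites, which are adjacent.

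Let $W_{C'}$ be the union of these sets. It is connected and contains $C'$. It contains every site of $G$, and hence every event of $h_{C'}$. By Lemmas~\ref{lem:skel} and~\ref{lem:level}(ii),
\begin{align*}
|W_{C'}|-\sum_{C\in G}|W_C|
&\le\frac{2BR_j}{\lambda_j}+\frac{150\Delta BR_j}{\lambda_j}+\frac{160\Delta B}{\phi(R_j/2)}+\frac{4B}{\lambda_j}\\
&\le160\Delta(\Delta+1)\,15^j\left(\frac{R_j}{\lambda_j}+\frac1{\phi(R_j/2)}\right)|C'|.
\end{align*}
Summing these increments over the levels and using \eqref{eq:sum} proves (d).
\end{proof}

Let $\beta:=w/((\Delta+1)15^J)$, and let $\eta\le1/(2\alpha)$ be a constant to be fixed below. Call $F$ \emph{sparse} if $|W\cap F|\le\eta|W|$ for every finite connected set $W$ in $\Gamma$ with $|W|\ge\beta$.

\begin{lemma}\label{lem:correct}
If $F$ is sparse, then level $J$ receives only zeros, and the sum of all data errors and all corrections is a stabilizer.
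\end{lemma}
\begin{proof}
Let $C\in\mathcal P_J$. Since $|W_C\cap F|\ge|W_C|/\alpha>\eta|W_C|$, we have $|C|\le|W_C|<\beta$. So $\|h_C\|_J<w\le\min\{\lambda_J,d\}$. Thus $h_C$ has no measurement errors, and each of its data errors has zero syndrome and weight less than $d$. Hence $\partial h_C=0$ and $\tot h_C$ is a stabilizer. Apply Lemma~\ref{lem:cluster}(a) and (b).
\end{proof}

\subsection{Memory}
The \emph{state} $S_\tau$ after round $\tau$ consists of $\tau\bmod\lambda_J$ and the buffers and carries of all levels. Level $j$ stores at most $L_j$ vectors. If these contain $N_j$ ones in total, then the \emph{load} of the state is $\sum_jR_jN_j$.

\begin{lemma}\label{lem:load}
For every $\varepsilon>0$, the following holds if $\eta$ is small enough in terms of $\varepsilon$, $\Delta$, and $f$. If $F$ is sparse, then for every $\tau$ the load of $S_\tau$ and the weight of $s^{(0)}_\tau$ are at most $\varepsilon m$.
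\end{lemma}
\begin{proof}
Each layer is connected and has $n+m\ge\beta$ vertices. So $|F_\tau|\le\eta(n+m)$ for all $\tau$, and $|s^{(0)}_\tau|\le(\Delta+1)\eta(n+m)$.

Fix $j<J$, and let $k$ be the first window that level $j$ has not yet processed. Let $U$ be the union of the clusters $C'\in\mathcal P_{j+1}$ for which $W_{C'}$ meets the layer of $I^{j+1}_k$. This layer and these sets $W_{C'}$ together form a connected set. Hence $|U|\le\eta(n+m+\alpha|U|)$, which gives $|U|\le2\eta(n+m)$.

A one stored at check $c$ by level $j$ is an event of $h^G$ or a carry bit of the $G$-part, where $G$ is the group of the site $(c,k)$. The cluster formed from $G$ is contained in $U$. By the bound on the number of events and Lemma~\ref{lem:level}(ii),
\[
N_j\le4(\Delta+1)15^j|U|/\lambda_j.
\]
So the load is at most $8(\Delta+1)\Theta\eta(n+m)$. Finally, $n+m\le(\Delta+1)m$.
\end{proof}

Call a state \emph{light} if its load is at most $\varepsilon m$. For $\varepsilon\le1/4$, weighting each state by $\varepsilon^{\mathrm{load}}$ shows that the number of light states is at most
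\begin{equation}\label{eq:count}
\lambda_J\,\varepsilon^{-\varepsilon m}\prod_{j<J}(1+\varepsilon^{R_j})^{L_jm}
\le\lambda_J\,\varepsilon^{-\varepsilon m}\exp\Bigl(m\sum_j(2\varepsilon)^{R_j}\Bigr)
\le\lambda_J\exp\bigl(\varepsilon m(4+\ln(1/\varepsilon))\bigr).
\end{equation}
The last step uses $R_j\ge j+1$. Note that $\log\lambda_J=O(\sqrt w)$ and $w\le\Delta m$.

\subsection{Removing the Memory}\label{sec:remove}
\begin{proof}[Proof of Theorem~\ref{thm:yes}]
Greedily choose $K=\lceil m/\Delta^2\rceil$ checks $c_1,\dots,c_K$ with disjoint supports. For each $i$, choose a single-qubit error $\xi_i$ that violates $c_i$. It violates no other chosen check.

By the Gilbert--Varshamov bound, some binary code of length $K$ contains zero, has distance greater than $K/4$, and has at least $2^{K/6}$ words. By \eqref{eq:count}, we can fix $\varepsilon<1/(16\Delta^2)$ and $w_0$ so that there are at most $2^{K/6}$ light states. Assign distinct codewords to the light states, with zero assigned to the initial state. If $S$ has codeword $\chi$, put $X(S):=\sum_i\chi_i\xi_i$. The syndrome of $X(S)$ on the chosen checks is $\chi$. Let $\ssum(S)\in\F^m$ be the sum of all vectors stored in $S$.

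Define $D(y)$ as follows.
\begin{enumerate}
\item Let $S$ be the light state whose codeword is nearest to $(y_{c_1},\dots,y_{c_K})$.
\item Starting from $S$, run one round of the streaming decoder on $y+\sigma(X(S))+\ssum(S)$. Let $S'$ be the new state and let $z$ be the sum of the corrections issued.
\item Return $X(S)+z+X(S')$ if $S'$ is light, and return $0$ otherwise.
\end{enumerate}
The map $D^*$ performs the same first two steps. It then feeds zeros to the streaming decoder until all stored vectors vanish, and returns $X(S)$ plus all corrections issued.

Fix $\eta$ by Lemma~\ref{lem:load}, and let $p_0:=(4\mathrm e(\Delta+7))^{-1/\eta}$. By Proposition~\ref{prop:perc}, $F$ is sparse except with probability $2(n+m)T2^{-\beta}$. Assume that it is sparse. Then every $S_\tau$ is light.

Let $\bar r_\tau$ be the sum of the data errors and the streaming corrections up to round $\tau$. Processing a window removes its inputs and $\kappa_{k-1}$ from the state, and adds $\kappa_k$ and $s'_k$. By Steps~1, 2, and~4 of Algorithm~\ref{alg}, this changes $\ssum(S)$ by the syndrome of the correction issued. Level $J$ discards only zeros, and the inputs of level $0$ telescope. Therefore
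\begin{equation}\label{eq:balance}
\ssum(S_\tau)=\sigma(\bar r_\tau)+\mu_\tau.
\end{equation}

We show by induction that $r_\tau=\bar r_\tau+X(S_\tau)$. This holds for $\tau=0$. If it holds for $\tau-1$, then \eqref{eq:balance} gives
\[
y_\tau=\sigma(X(S_{\tau-1}))+\ssum(S_{\tau-1})+s^{(0)}_\tau.
\]
By Lemma~\ref{lem:load}, the last two terms have total weight at most $2\varepsilon m<K/8$. So $D$ recovers $S_{\tau-1}$, feeds $s^{(0)}_\tau$ to the streaming decoder, and reaches $S_\tau$. This completes the induction.

The last round is round $T+1$ with no faults. By the same argument, $D^*$ removes $X(S_T)$ and applies all remaining corrections. The net error is a stabilizer by Lemma~\ref{lem:correct}.
\end{proof}

\section{Confined Codes without a Threshold}
We now prove Theorem~\ref{thm:no}. Fix $g$ with $g(b)/b\to\infty$.

\subsection{Construction}
\begin{lemma}[Gadget]\label{lem:gadget}
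For every $q\in(0,1)$, there are a binary $N'\times N$ matrix $A$, with row weights between $1$ and $9$ and column weights at most $10$, and a unit vector $a\in\F^{N'}$ such that:
\begin{enumerate}[label=(\roman*)]
\item $b\le|Ax+ba|$ and $|x|\le g(|Ax+ba|)$ for all $x\in\F^N$ and $b\in\{0,1\}$;
\item there is a random $x\in\F^N$ for which $Ax+a$ is $q$-local.
\end{enumerate}
\end{lemma}
\begin{proof}
There is $\gamma>0$ such that, for all large $N$, some $8$-regular bipartite graph with $N$ vertices on each side has the following property: each left set $S$ with $|S|\le\gamma N$ has at least $6|S|$ neighbors \cite[Theorem 4.16]{HLW06}. At least $4|S|$ of them receive exactly one edge from $S$. So the incidence matrix $B_0$ satisfies $|B_0x|\ge4|x|$ for $|x|\le\gamma N$.

The polynomial $\det(B_0+\operatorname{diag}(y))$ is multilinear over $\F$ and contains the monomial $y_1\cdots y_N$. Hence it is nonzero at some $y\in\F^N$. For this $y$, the matrix $B:=B_0+\operatorname{diag}(y)$ is invertible, and $|Bx|\ge3|x|$ for $|x|\le\gamma N$.

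Choose $0<\delta\le q\gamma/16$ with binary entropy $H(\delta)<q\gamma/64$. Let $I$ contain each element of $[N]$ independently with probability $q/8$. At most $2^{H(\delta)N}$ vectors $x$ have $|Bx|\le\delta N$. If $|x|>\gamma N$, the Chernoff bound gives $\Pr[|x\cap I|<\delta N]\le\exp(-q\gamma N/64)$. Also, $|I|\le qN/4$ with probability at least $1/2$. So for large $N$ we can fix $I$ with $|I|\le qN/4$ such that every $x$ with $|x|>\gamma N$ has $|Bx|+|x\cap I|\ge\delta N$. Take $N$ large enough that, in addition, $g(\lceil\delta N\rceil-1)\ge N$. Form $A$ by appending to $B$ the unit rows indexed by $I$.

Property (i) holds for every unit vector $a$. It is clear for $x=0$. If $0<|x|\le\gamma N$, then $|Ax+ba|\ge3|x|-1\ge|x|\ge1$. If $|x|>\gamma N$, then $|Ax+ba|\ge\lceil\delta N\rceil-1$, which suffices by the choice of $N$.

For (ii), we use a linear-algebraic form of the sampling lemma of Karger, Klein, and Tarjan \cite{KKT95}. Let $v_1,\dots,v_{N'}$ be the images of the unit vectors in $\F^{N'}/\im A$, a space of dimension $|I|$. Let $Y$ contain each element of $[N']$ independently with probability $q/2$. Let $\mathcal E_i$ be the event that $v_i\notin\operatorname{span}\{v_{i'}:i'\in Y\setminus\{i\}\}$. The vectors $v_i$ for which $i\in Y$ and $\mathcal E_i$ holds are linearly independent. Since $\mathcal E_i$ is independent of the event $i\in Y$,
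\[
\frac q2\sum_i\Pr[\mathcal E_i]\le|I|\le\frac{qN'}4.
\]
Choose $i$ with $\Pr[\mathcal E_i]\le1/2$, and let $a$ be the $i$-th unit vector. Condition on the complement of $\mathcal E_i$, and pick $x$ such that $Ax+a\subseteq Y$. A nonempty set $S$ is then contained in $Ax+a$ with probability at most $2(q/2)^{|S|}\le q^{|S|}$.
\end{proof}

Let $Q$ be a code of the given family, with syndrome map $\sigma_0$. We define a code $Q[q]$. For each check $c$ of $Q$, add $N$ new qubits and replace $c$ by $N'$ new checks. The $i$-th new check is the product of Pauli $Z$ on the new qubits in row $i$ of $A$, multiplied by $c$ if $a_i=1$. These checks commute, and $Q[q]$ is $(\Delta+9)$-LDPC.

\begin{lemma}\label{lem:code}
The code $Q[q]$ has the same distance as $Q$. If $Q$ has $(t,f)$-confinement, then $Q[q]$ has $(t,f+g)$-confinement. The same holds for soundness.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gadget}(i), the matrix $[A\,|\,a]$ has full column rank. So the new checks generate the same group as the checks of $Q$ together with $Z$ on each new qubit. The distance is therefore unchanged.

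Consider an error that equals $e$ on the old qubits and has $X$-part $x_c$ on the new qubits of check $c$. Its reduced weight is $|e|_\red+\sum_c|x_c|$. Its syndrome weight is $s=\sum_c|Ax_c+\sigma_0(e)_c\,a|$. Lemma~\ref{lem:gadget}(i) and superadditivity give $|\sigma_0(e)|\le s$ and $\sum_c|x_c|\le g(s)$. Both claims follow.
\end{proof}

The new code is the direct sum of $Q[2^{-1}],\dots,Q[2^{-k}]$, on disjoint sets of qubits. Here $k=k(n)$ tends to infinity so slowly that the total length is $O(n\log n)$. By superadditivity, Lemma~\ref{lem:code} extends to the direct sum.

\subsection{Failure Probability}
\begin{proof}[Proof of Theorem~\ref{thm:no}]
Given $p$, fix $q=2^{-i}\le p$ with $i\ge1$. Every large new code has the summand $Q[q]$, and our noise acts only there. Let $N$, $A$, and $a$ be given by Lemma~\ref{lem:gadget}. Put $\theta:=\Delta(1+\Delta N)$ and $T:=\lceil\Delta q^{-\theta}\rceil$.

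Let $\ell$ be an error of $Q$ that has zero syndrome and is not a stabilizer, and let $\ell_v$ be its restriction to qubit $v$. For each check $c$ of $Q$, sample $x_c$ as in Lemma~\ref{lem:gadget}(ii). For each qubit $v$ of $Q$, sample a uniform time $\tau_v\in[T]$. All these choices are independent. Let $\tilde\ell_v$ consist of $\ell_v$ and, for each $c\in\sigma_0(\ell_v)$, the $X$-error $x_c$ on the new qubits of $c$. Define
\[
e_\tau:=\sum_{v:\,\tau_v=\tau}\tilde\ell_v,\qquad z_\tau:=e_1+\dots+e_\tau,\qquad\mu_\tau:=\sigma(z_\tau).
\]
Since $\sigma_0(\ell)=0$, each $x_c$ is applied an even number of times. Hence $z_0=0$ and $z_T=\ell$.

We check that each round is $q$-local. On the checks that replace $c$, the vector $\mu_\tau$ is either $0$ or $Ax_c+a$. So $\mu_\tau$ is contained in a $q$-local set that depends only on the vectors $x_c$.

Let $\Lambda_v$ consist of $v$ and all new qubits of the checks that act on $v$. Each qubit lies in at most $\Delta$ of these sets, and each set has size at most $1+\Delta N$. So any set $S$ of qubits has at least $|S|/\theta$ members no two of which lie in a common $\Lambda_v$. The events that these members lie in $\bigcup_{v:\tau_v=\tau}\Lambda_v$ are independent, and each has probability at most $\Delta/T\le q^\theta$. Thus $\supp e_\tau$ is contained in a $q$-local set that depends only on the times $\tau_v$. The two sets are independent, so $F_\tau$ is $q$-local.

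(i) Apply this noise with probability $1/2$, and no noise otherwise. In each round, $\mu_\tau$ cancels the syndrome of the accumulated data error. In the last round, this error is $\ell$, which has zero syndrome. So the decoder sees the same vectors in both cases and makes the same corrections. The two net errors differ by $\ell$, and at most one of them is a stabilizer.

(ii) Let $D$ be valid. Put $\psi(z):=z+D(\sigma(z))$ and $\psi^*(z):=z+D^*(\sigma(z))$. Consider a single round with data error $z+z'$ and measurement error $\sigma(z')$. The decoder sees $\sigma(z)$. By validity, the residual error has syndrome $\sigma(z')$. So the net error is $\psi(z)+\psi^*(z')$.

Apply this to the $2T$ pairs $(z,z')=(z_{\tau-1},z_{\tau-1})$ and $(z,z')=(z_{\tau-1},z_\tau)$ for $\tau\in[T]$. The corresponding faults are $(0,\mu_{\tau-1})$ and $(e_\tau,\mu_\tau)$, which are $q$-local. The $2T$ net errors sum to $\psi^*(0)+\psi^*(\ell)=\ell$. So for every outcome of the random choices, at least one of them is not a stabilizer. Hence one of the $2T$ experiments fails with probability at least $1/(2T)$.
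\end{proof}

\section{Future Directions}
Theorem~\ref{thm:yes} needs the series \eqref{eq:sum} to converge, whereas the definition in \cite{QVRC21} allows any increasing $f$. Does a threshold against space-time local noise exist when $f$ grows so fast that the series diverges? Can the decoder of Theorem~\ref{thm:yes} be made efficient? Finally, linear confinement and sparse metachecks each give a threshold against round-wise local noise, and no superlinear confinement function does. Is there a simple condition that is both necessary and sufficient?

\begin{thebibliography}{99}\small
\bibitem{Bom15} H.~Bomb\'in. Single-shot fault-tolerant quantum error correction. \emph{Phys. Rev. X}, 5:031043, 2015.
\bibitem{Bom16} H.~Bomb\'in. Resilience to time-correlated noise in quantum computation. \emph{Phys. Rev. X}, 6:041034, 2016.
\bibitem{BH13} S.~Bravyi and J.~Haah. Quantum self-correction in the 3D cubic code model. \emph{Phys. Rev. Lett.}, 111:200501, 2013.
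\bibitem{BNB16} B.~J. Brown, N.~H. Nickerson, and D.~E. Browne. Fault-tolerant error correction with the gauge color code. \emph{Nat. Commun.}, 7:12302, 2016.
\bibitem{Cam19} E.~T. Campbell. A theory of single-shot error correction for adversarial noise. \emph{Quantum Sci. Technol.}, 4:025006, 2019.
\bibitem{FGL18} O.~Fawzi, A.~Grospellier, and A.~Leverrier. Constant overhead quantum fault-tolerance with quantum expander codes. In \emph{FOCS}, 2018.
\bibitem{Got14} D.~Gottesman. Fault-tolerant quantum computation with constant overhead. \emph{Quantum Inf. Comput.}, 14:1338, 2014.
\bibitem{Har04} J.~W. Harrington. \emph{Analysis of quantum error-correcting codes: symplectic lattice codes and toric codes}. PhD thesis, Caltech, 2004.
\bibitem{HLW06} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43:439--561, 2006.
\bibitem{KKT95} D.~R. Karger, P.~N. Klein, and R.~E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM}, 42:321--328, 1995.
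\bibitem{KP13} A.~A. Kovalev and L.~P. Pryadko. Fault tolerance of quantum low-density parity check codes with sublinear distance scaling. \emph{Phys. Rev. A}, 87:020304, 2013.
\bibitem{LTZ15} A.~Leverrier, J.-P. Tillich, and G.~Z\'emor. Quantum expander codes. In \emph{FOCS}, 2015.
\bibitem{Ord26} \emph{Measurement order and the minimum number of syndrome extraction rounds}. arXiv:2612.31101, 2026.
\bibitem{MGA26} S.~Midha, S.~Gopalakrishnan, and D.~A. Abanin. Universal local decoders for confined quantum LDPC codes. arXiv:2612.17305, 2026.
\bibitem{QVRC21} A.~O. Quintavalle, M.~Vasmer, J.~Roffe, and E.~T. Campbell. Single-shot error correction of three-dimensional homological product codes. \emph{PRX Quantum}, 2:020340, 2021.
\bibitem{SBL26} N.~Selub, A.~Bhardwaj, and E.~Lake. Local decoders for fault-tolerant quantum computation and translation-invariant stabilizer codes. arXiv:2609.11457, 2026.
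\bibitem{SBB22} L.~Skoric, D.~E. Browne, K.~M. Barnes, N.~I. Gillespie, and E.~T. Campbell. Parallel window decoding enables scalable fault tolerant quantum computation. arXiv:2209.08552, 2022.
\bibitem{TZC22} X.~Tan, F.~Zhang, R.~Chao, Y.~Shi, and J.~Chen. Scalable surface code decoders with parallelization in time. arXiv:2209.09219, 2022.
\bibitem{Yua26} A.~C. Yuan. One-shot any code. arXiv:2610.02137, 2026.
\bibitem{ZP19} W.~Zeng and L.~P. Pryadko. Higher-dimensional quantum hypergraph-product codes with finite rates. \emph{Phys. Rev. Lett.}, 122:230501, 2019.
\bibitem{ZYHL26} Y.~Zhao, Y.~Yuan, Z.~Han, and D.~E. Liu. Single-shot state preparation thresholds in quantum LDPC codes: soundness, confinement, and statistical mechanics. arXiv:2609.39965, 2026.
\end{thebibliography}

\appendix
\section{Codes with Sparse Metachecks}\label{sec:meta}
Add to the Tanner graph an edge between any two checks that occur in a common row of $M$. The resulting graph has maximum degree at most $\Delta^2$. In this section, components are taken in its induced subgraphs. Every component of a vector $s\in\ker M$ again lies in $\ker M$.

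If all components of $s$ lie in $\im\sigma$, let $\fil(s)$ be the sum of fixed minimum-weight errors for these components. Otherwise, let $\fil(s)$ be any error with syndrome $s$, or $0$ if there is none. Given $y$, choose a minimum-weight $\hat\mu$ with $M\hat\mu=My$, as a function of $My$. Set $D(y)=D^*(y):=\fil(y+\hat\mu)$. This decoder is valid.

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
Apply Proposition~\ref{prop:perc} to each $F_\tau$ separately, with $\eta=1/(2\Delta+3)$. This determines $p_0$ and gives the stated probability. Assume that its conclusion holds in every round. Treat the last round as round $T+1$ with no faults.

Since $My_\tau=M\mu_\tau$, the vector $\omega_\tau:=\mu_\tau+\hat\mu_\tau$ lies in $\ker M$ and depends only on $\mu_\tau$. We have $\omega_{T+1}=0$, and we set $\omega_0=0$. Adding a component of $\omega_\tau$ to $\hat\mu_\tau$ cannot lower its weight. So at least half of each component lies in $\mu_\tau$.

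Let $Z_\tau$ be the union of $\omega_{\tau-1}$, $\omega_\tau$, $\supp e_\tau$, and the checks acting on $\supp e_\tau$. Each component $W$ of $Z_\tau$ satisfies
\[
|W|\le(\Delta+1)\bigl(|W\cap F_{\tau-1}|+|W\cap F_\tau|\bigr).
\]
Since $2(\Delta+1)\eta<1$, this forces $|W|<\beta$. In particular, every vector of $\ker M$ supported in $W$ has a filling of weight at most $f(\beta)$.

We show by induction that $r_\tau=\fil(\omega_\tau)$ modulo stabilizers. Suppose this holds for $\tau-1$. Then the repaired syndrome in round $\tau$ is $s=\omega_{\tau-1}+\sigma(e_\tau)+\omega_\tau$, which is supported in $Z_\tau$. Modulo stabilizers,
\[
r_\tau+\fil(\omega_\tau)=\sum_W\bigl(\fil(\omega_{\tau-1}|_W)+e_\tau|_W+\fil(s|_W)+\fil(\omega_\tau|_W)\bigr),
\]
where $W$ ranges over the components of $Z_\tau$. Each summand has zero syndrome and weight at most $4f(\beta)<d$, so it is a stabilizer. The case $\tau=T+1$ proves the theorem.
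\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prod}]
Let $t=n^{\Omega(1)}$ be smaller than the weight of every nonzero vector in each $\ker H_i$. Let $s$ be a cocycle of degree less than $r$ with $|s|\le t$. Each element of $s$ is a tuple whose $i$-th coordinate is a column or a row of $H_i$. Let $V_i$ be the set of columns that occur there. Let $U_i$ consist of the rows that occur there and the rows that meet $V_i$.

The maps $H_i:\F^{V_i}\to\F^{U_i}$ are subcomplexes, and they are injective because $|V_i|\le t$. By the K\"unneth formula, their tensor product has cohomology only in degree $r$. This product contains $s$ and has $O(|s|^r)$ basis elements. So $s$ is the coboundary of a cochain of weight $O(|s|^r)$.

In degree $q$, this shows that the phase-flip distance exceeds $t$. In degree $q+1$, it verifies the hypothesis of Theorem~\ref{thm:meta} for the coboundary map $M:C^{q+1}\to C^{q+2}$, with $f(b)=O(b^r)$. Hence we may take $\beta=n^{\Omega(1)}$.
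\end{proof}

\end{document}
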